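\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Running maxima of positively dependent martingales]{The Simes Inequality for Running Maxima of Positively Dependent Martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} For a fixed sample size, the Simes test is valid for positively regression dependent $p$-values. In continuously monitored experiments the $p$-values are reciprocals of running maxima of $d$ non-negative supermartingales. If the moves of these processes are positively dependent, the correction factor needed by the test was known only to lie between $49/48$ and $(1+o(1))\ln\ln d$, see \cite{TGH}. We show that it is asymptotically equal to $\sqrt{(\ln\ln d)/\pi}$. More precisely, we give an explicit bound for the largest possible rejection probability and find its exact asymptotics, uniformly in the threshold. At every fixed level the asymptotic worst case is already reached by one-sided bets on Gaussian data with an arbitrarily small positive correlation.

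{\bf Key Words:} Simes inequality; multiple level crossings; test martingale; anytime-valid $p$-value; positive dependence; exact asymptotics.

{\bf AMS Classification:} Primary 60G42; secondary 60E15, 62J15, 62L10

\section{Introduction}

Consider a vector process
$$\vk M(n)=(M_1(n),\ldots,M_d(n))^\top,\quad n=0,1,\ldots,$$
whose components are non-negative supermartingales in a common filtration $(\FF_n)$, with $M_i(0)=1$. Set $V_i=\sup_{n\ge0}M_i(n)$ and let $V_{(1)}\ge\cdots\ge V_{(d)}$ be the ordered maxima. By Ville's inequality \cite{Ville} we have $\pk{V_i\ge u}\le 1/u$. Hence $1/V_i$ is a $p$-value that stays valid under continuous monitoring. Such $p$-values are standard in sequential and online experiments, see \cite{JKPW,RGVS}.

The Simes test \cite{Simes} rejects at level $\alpha$ if, for some $k$, at least $k$ of the $d$ $p$-values do not exceed $k\alpha/d$. We are thus led to the probability of multiple level crossings
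$$\pk{\exists k\le d:\ V_{(k)}\ge u/k}=\pk{T(\vk V)\ge u},\qquad T(\vk V)=\max_{k\le d}\,kV_{(k)}.$$
The test itself corresponds to $u=d/\alpha$. If its critical values are divided by a correction factor $c$, then $u=cd/\alpha$.

For a fixed sample size no correction is needed under independence \cite{Simes} or under positive regression dependence \cite{Sarkar,BY}. The second fact is the usual justification for applying the Simes test and the Benjamini--Hochberg procedure \cite{BH} to correlated data. Under arbitrary dependence the sharp correction is $\sum_{k\le d}1/k\sim\ln d$, see \cite{Hommel}.

Running maxima were recently investigated by Tavyrikov, Goeman and de Heide \cite{TGH}. They proved that a common filtration alone reduces the sharp correction to $(1+o(1))\ln\ln d$. They also showed that no correction is needed if the moves of the components are conditionally independent, or if $d=2$ and the moves are conditionally positively quadrant dependent. On the other hand, they found three martingales with conditionally comonotone moves that need the factor $49/48$, see \cite[Thm 1.1 and Sect.~2.3]{TGH}. To our knowledge, $49/48$ and $(1+o(1))\ln\ln d$ are the best available bounds for positively dependent moves. In particular, it was not known whether positive dependence makes the test valid up to a constant, or whether it lowers the order $\ln\ln d$ at all. We answer both questions.

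Call an integrable random vector $\vk X$ in $[0,\infty)^d$ \emph{positively dependent} if
\begin{equation}\label{PD}
\Cov\bigl(X_i,\,g(X_1,\ldots,X_{i-1})\bigr)\ge0,\quad i=2,\ldots,d,
\end{equation}
for all bounded continuous $g$ that are non-decreasing in each argument. This is a variant of the demimartingale condition of \cite{NW}. It holds for associated vectors, in particular for comonotone and for independent ones, and also under positive regression dependence. Let $\MM_d$ be the class of all processes $\vk M$ as above such that, for every $n\ge1$, the conditional law of $\vk M(n)$ given $\FF_{n-1}$ is almost surely positively dependent. Define
$$\psi_d(u)=\sup_{\vk M\in\MM_d}\pk{T(\vk V)\ge u},\qquad \kappa_d^+=\sup_{u>0}\frac{u\,\psi_d(u)}{d}.$$
Thus $\kappa^+_d$ is the smallest correction that is valid on $\MM_d$ at all levels. Below $\varphi$ and $\Phi$ denote the density and the distribution function of the standard Gaussian law. We begin with a bound that holds in every dimension.

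\begin{theo}\label{bound}
Let $d\ge2$, $q>1$ and $\ell=\ln(1+\ln d/\ln q)$. For all $u>0$ and $\delta>0$
\begin{equation}\label{eqbound}
\psi_d(u)\le \frac{qd}{u}\,\frac{\varphi(\delta)}{1-\Phi(\delta)}\left(\sqrt{\frac{\ell}{2}}+\frac3\delta+\delta\right).
\end{equation}
\end{theo}

Letting first $d\to\infty$ and then $q\downarrow1$, $\delta\downarrow0$ we obtain
\begin{equation}\label{kup}
\limsup_{d\to\infty}\frac{\kappa_d^+}{\sqrt{\ln\ln d}}\le\frac1{\sqrt\pi}.
\end{equation}
Section 2 shows that both the order and the constant in \eqref{kup} are exact. Three applications are given in Section 3. Section 4 contains the proofs of the theorems, and four lemmas are proved in Section \ref{APP}.

\section{Main Results}

Write $\Lambda=\ln\ln d$, $d\ge3$. We first explain informally where the asymptotics comes from.

Up to a factor close to one, only about $\ln d$ of the levels $u/k$ matter. For each of them, stop every component when it first reaches that level and add up the stopped processes. If $T(\vk V)\ge u$, then one of these sums nearly reaches $u$. Under positive dependence each of them, after subtracting half of the total $S=\sum_iM_i$, accumulates at most one quarter of the variance of $S$. A union bound over $\ln d$ sums therefore suggests that $S$ must accumulate a variance of about $2u^2/\Lambda$. It has to do so before it hits zero. For a Brownian motion started at $d$, the reflection principle shows that this has probability $2\Phi(d\sqrt{\Lambda/2}/u)-1$. Our main result states that nothing is lost in this reasoning.

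\begin{theo}\label{main}
As $d\to\infty$, uniformly in $u>0$,
\begin{equation}\label{eqmain}
\psi_d(u)\sim 2\Phi\left(\frac du\sqrt{\frac{\ln\ln d}{2}}\right)-1.
\end{equation}
Moreover,
$$\kappa_d^+\sim\sqrt{\frac{\ln\ln d}{\pi}},\quad d\to\infty.$$
\end{theo}

The lower bound does not require strong dependence. Let $\rho\in[0,1]$ and suppose that in period $n$ we observe the equicorrelated Gaussian vector $\vk X(n)$ with components
$$X_i(n)=\sqrt\rho\,Z(n)+\sqrt{1-\rho}\,Z_i(n),\quad i\le d,$$
where all $Z(n),Z_i(n)$ are independent and standard Gaussian. In each period a component either stays out or bets its whole capital on its own observation being positive, i.e.,
\begin{equation}\label{model}
M_i(n)=M_i(n-1)\bigl(1+B_i(n)\sign X_i(n)\bigr).
\end{equation}
Here $B_i(n)\in\{0,1\}$ is a function of $\vk X(1),\ldots,\vk X(n-1)$. Given the past, the $M_i(n)$ are non-decreasing functions of independent variables and hence associated, see \cite{EPW}. Consequently $\vk M\in\MM_d$. Let $\psi_{d,\rho}(u)$ be the supremum of $\pk{T(\vk V)\ge u}$ over all such betting rules.

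\begin{theo}\label{gauss}
For every $\rho\in(0,1]$ and every $y>0$
$$\lim_{d\to\infty}\psi_{d,\rho}\bigl(y\,d\sqrt{\ln\ln d}\bigr)=G(y):=2\Phi\left(\frac1{y\sqrt2}\right)-1.$$
\end{theo}

\begin{remark}\rm
i) For $\rho=0$ we have $\psi_{d,0}(u)\le d/u$ by \cite[Prop.~2.5]{TGH}. In contrast, for any $\rho>0$ and $\alpha\in(0,1)$, Theorem \ref{gauss} gives $\psi_{d,\rho}(d/\alpha)\to1$. The worst-case size of the uncorrected Simes test thus tends to one. The rules constructed below bet only finitely often. Hence the same is true for the false discovery rate of the Benjamini--Hochberg procedure under the global null hypothesis, at a deterministic time.

ii) By \eqref{eqmain}, the smallest correction that is valid on $\MM_d$ at one given level $\alpha\in(0,1)$ is asymptotically equal to
$$\frac{\alpha}{\Phi^{-1}((1+\alpha)/2)}\sqrt{\frac{\ln\ln d}{2}}.$$

iii) If the maximum defining $T$ is restricted to $k\le r$, where $2\le r\le d$, then the proof of \eqref{eqbound} applies with $\ell=\ln(1+\ln r/\ln q)$.

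iv) The gain over \cite{TGH} is asymptotic. For moderate $d$ the bounds given there are numerically smaller than \eqref{eqbound}. Note also that our lower bound uses bets that depend on the past of the whole experiment. We make no claim of sharpness for bets fixed in advance.
\end{remark}

\section{Examples}

The first example describes experiments that lead to the class $\MM_d$. The second concerns multiple testing, and the third is a model in continuous time.

{\bf Example 1} (One-sided tests): Let $\vk X(1),\vk X(2),\ldots$ be independent random vectors and set
$$M_i(n)=\prod_{t\le n}f_{i,t}(X_i(t)).$$
Each $f_{i,t}$ is a non-negative non-decreasing function, chosen on the basis of $\vk X(1),\ldots,\vk X(t-1)$, such that $f_{i,t}(X_i(t))$ has conditional mean at most one. One-sided likelihood ratios in exponential families are of this form.

If each $\vk X(t)$ is associated, then $\vk M\in\MM_d$. By \cite{Pitt} this covers all Gaussian vectors with non-negative correlations. The same conclusion holds under positive regression dependence, i.e., if $\E{g(\vk X(t))\mid X_i(t)=x}$ is non-decreasing in $x$ for all $i$ and all bounded non-decreasing $g$. Indeed, the covariance in \eqref{PD} is then the covariance of two non-decreasing functions of $X_i(t)$.

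{\bf Example 2} (False discovery proportion): Suppose that $d_0$ out of $d$ hypotheses are true and that their processes form an element of $\MM_{d_0}$. The other processes are arbitrary. At each time $n$, apply the Benjamini--Hochberg procedure at level $\alpha$ to the $p$-values $1/\max_{t\le n}M_i(t)$. Let ${\rm FDP}(n)$ be the proportion of true hypotheses among the rejected ones.

We argue as in \cite{Su,TGH}. Let $x\in(0,1]$. If there are $k$ rejections and ${\rm FDP}(n)\ge x$, then at least $xk$ true hypotheses satisfy $V_i\ge d/(\alpha k)$. Their Simes statistic is therefore at least $xd/\alpha$. Appending constant components shows that $\psi_{d_0}\le\psi_d$, and so
$$\pk{\exists n:\ {\rm FDP}(n)\ge x}\le\psi_d(xd/\alpha)\le\kappa_d^+\,\frac{\alpha}{x}.$$

{\bf Example 3} (Correlated Brownian motions): Let $W_1,\ldots,W_d$ be the components of a multivariate Brownian motion with unit variances and non-negative correlations. For non-negative, predictable and locally square integrable $\lambda_i$ put
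$$M_i(t)=\exp\left(\int_0^t\lambda_i\,dW_i-\frac12\int_0^t\lambda_i^2\,ds\right),\quad V_i=\sup_{t\ge0}M_i(t).$$
All covariations $\langle M_i,M_l\rangle$ are non-decreasing. As shown at the end of Section \ref{secup}, this implies that $\pk{T(\vk V)\ge u}$ is bounded by the right-hand side of \eqref{eqbound}.

\section{Proofs}

\subsection{Proof of Theorem \ref{bound}}\label{secup}
We construct a bounded supermartingale that reaches the value one on the event $\{T(\vk V)\ge u\}$. This is the special function method for martingale inequalities, see \cite{Os}. One of its two arguments is the exponential potential used in prediction with expert advice, see \cite[Ch.~2]{CBL}. We need two lemmas.

\begin{lem}\label{step}
Let $\vk X$ be positively dependent with $\E{X_i}\le x_i$ for all $i\le d$. Let $U$ be a bounded $C^2$ function on $[0,\infty)^d$ whose first derivatives are bounded and non-negative. If $\partial_i\partial_lU\le0$ for all $i,l\le d$, then $\E{U(\vk X)}\le U(\vk x)$.
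\end{lem}

\begin{lem}\label{special}
Let $b,\ell,\delta>0$ and $w=\sqrt{\ell/8}+3/(2\delta)$. For $s,z\ge0$ define
$$H(s,z)=2\Phi\left(\frac{\delta+ws/b}{\sqrt{1-z/b}}\right)-1\ \text{ if } z<b,\qquad H(s,z)=1\ \text{ if } z\ge b.$$
Then $H$ is smooth, $H_s$ and $H_z$ are bounded and non-negative, and for all $a,a'\in[0,1]$
\begin{equation}\label{Hineq}
H_{ss}+(a+a')H_{sz}+aa'H_{zz}+\frac{\ell}{4b}H_z\le0.
\end{equation}
\end{lem}

Let $\vk M\in\MM_d$ and set
$$m=\lfloor\ln d/\ln q\rfloor+1,\qquad b=\frac{u}{2q},\qquad \theta=\frac{\ell}{b}.$$
Note that $q^m>d$ and $\ln m\le\ell$. For $j\le m$ let $\tau_{ij}=\inf\{n\ge0: M_i(n)\ge uq^{-j}\}$ and define
$$S(n)=\sum_{i=1}^dM_i(n),\qquad S_j(n)=\sum_{i=1}^dM_i(n\wedge\tau_{ij}),$$
$$L(n)=\frac1\theta\ln\Biggl(\frac1m\sum_{j=1}^me^{\theta S_j(n)}\Biggr),\qquad Y(n)=H(S(n),L(n)).$$
Since $S,L\ge0$ and $S(0)=L(0)=d$, we have $H(0,0)\le Y(n)\le1$ and $Y(0)=H(d,d)$.

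\underline{$Y$ is a supermartingale.} Fix $n\ge1$ and condition on $\FF_{n-1}$. The sets $A_j=\{i:\tau_{ij}\ge n\}$ are then known. For $\vk x\in[0,\infty)^d$ put
$$s_j(\vk x)=\sum_{i\in A_j}x_i+\sum_{i\notin A_j}M_i(\tau_{ij}),\qquad \mathcal L(\vk x)=\frac1\theta\ln\Biggl(\frac1m\sum_{j=1}^me^{\theta s_j(\vk x)}\Biggr),$$
and let $U(\vk x)=H(\sum_ix_i,\mathcal L(\vk x))$. Then $Y(n)=U(\vk M(n))$ and $Y(n-1)=U(\vk M(n-1))$.

Let $J$ be an auxiliary random index with $\pk{J=j}$ proportional to $e^{\theta s_j(\vk x)}$. Differentiation gives
$$a_i:=\partial_i\mathcal L=\pk{i\in A_J}\in[0,1],$$
$$\partial_i\partial_l\mathcal L=\theta\Cov\bigl(\ind{i\in A_J},\ind{l\in A_J}\bigr)\le\frac\theta4.$$
Hence $\partial_iU=H_s+a_iH_z$ is bounded and non-negative. Further, by \eqref{Hineq},
$$\partial_i\partial_lU=H_{ss}+(a_i+a_l)H_{sz}+a_ia_lH_{zz}+H_z\,\partial_i\partial_l\mathcal L\le0.$$
Lemma \ref{step}, applied to the conditional law of $\vk M(n)$ with $\vk x=\vk M(n-1)$, yields $\E{Y(n)\mid\FF_{n-1}}\le Y(n-1)$.

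\underline{$Y$ reaches one if $T(\vk V)\ge u$.} Suppose that $kV_{(k)}\ge u$ and choose $j\le m$ with $q^{j-1}\le k<q^j$. Then $V_{(k)}>uq^{-j}$, so at least $k$ of the times $\tau_{ij}$, $i\le d$, are finite. For all large $n$ we get $S_j(n)\ge kuq^{-j}\ge2b$. Therefore
$$L(n)\ge S_j(n)-\frac{\ln m}{\theta}\ge b,$$
which means that $Y(n)=1$.

Ville's inequality for the non-negative supermartingale $Y-H(0,0)$ now gives
\begin{equation}\label{refined}
\psi_d(u)\le\frac{H(d,d)-H(0,0)}{1-H(0,0)}.
\end{equation}
By \eqref{Hineq} with $a=a'=1$, the function $s\mapsto H(s,s)$ is concave. Consequently,
$$H(d,d)-H(0,0)\le d\,(H_s+H_z)(0,0)=\frac db\,\varphi(\delta)(2w+\delta).$$
Since $1-H(0,0)=2(1-\Phi(\delta))$, $2b=u/q$ and $2w=\sqrt{\ell/2}+3/\delta$, this is \eqref{eqbound}.

In Example 3 the same process $Y$ is defined in continuous time. By It\^o's formula its finite variation part is $\frac12\sum_{i,l}\int\partial_i\partial_lU\,d\langle M_i,M_l\rangle$, which is non-increasing. Being bounded, $Y$ is a supermartingale, and the rest of the argument is unchanged. \hfill$\Box$

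\subsection{Proof of Theorem \ref{main}}
Put $g_d(y)=\psi_d(yd\sqrt\Lambda)$. Fix $y,q,\delta$ and use \eqref{refined} with $u=yd\sqrt\Lambda$. As $d\to\infty$ we have $\ell\sim\Lambda$, $d/b\to0$ and $wd/b\to q/(y\sqrt2)$. Hence
$$\limsup_{d\to\infty}g_d(y)\le\frac{\Phi(\delta+q/(y\sqrt2))-\Phi(\delta)}{1-\Phi(\delta)}.$$
Letting $q\downarrow1$ and $\delta\downarrow0$ we obtain
\begin{equation}\label{upper}
\limsup_{d\to\infty}g_d(y)\le G(y).
\end{equation}
Since $\psi_d\ge\psi_{d,1}$, the lower bound \eqref{lower} proved in the next subsection shows that $g_d(y)\to G(y)$ for every $y>0$.

It remains to prove that $g_d/G\to1$ uniformly. The functions $g_d$ are non-increasing and bounded by one, while $G$ is continuous and positive with $G(0+)=1$. Therefore $g_d/G\to1$ uniformly on $(0,y_0]$, for any $y_0>0$.

Next, $u\psi_d(u)$ is non-decreasing in $u$. To see this, let $\vk M\in\MM_d$ and $c\ge1$, and let $E$ be an independent event of probability $1/c$, revealed at time one. Define $\vk M'(0)=(1,\ldots,1)^\top$ and $\vk M'(n+1)=c\,\ind{E}\vk M(n)$. The first move is comonotone, so $\vk M'\in\MM_d$. On $E$ all maxima are multiplied by $c$, and thus $\psi_d(cu)\ge\psi_d(u)/c$. It follows that
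$$y_0\,g_d(y_0)\le y\,g_d(y)\le\frac{\kappa_d^+}{\sqrt\Lambda},\quad y\ge y_0.$$
The left-hand side tends to $y_0G(y_0)$, and by \eqref{kup} the upper limit of the right-hand side is at most $1/\sqrt\pi$. Since $yG(y)\to1/\sqrt\pi$ as $y\to\infty$, both claims follow by taking $y_0$ large. \hfill$\Box$

\subsection{Proof of Theorem \ref{gauss}}
In view of \eqref{upper} we only have to show that
\begin{equation}\label{lower}
\liminf_{d\to\infty}\psi_{d,\rho}(yd\sqrt\Lambda)\ge G(y).
\end{equation}
We shall gamble with large groups of components, choosing the level of each gamble by Horstein's probabilistic bisection \cite{Horstein}. The obstacle is that our bets move capital only to higher levels, whereas the bisection moves in both directions. Part i) of the next lemma removes this obstacle.

Let $\xi_1,\ldots,\xi_N$ be independent symmetric signs and let $\varepsilon\in(0,1)$. Define probability densities on $[0,1]$ recursively, starting from $f_0=1$. Let $\mu_k\in(0,1)$ be the median of $f_{k-1}$ and put
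$$\sigma_k(p)=\ind{p>\mu_k}-\ind{p\le\mu_k},\qquad f_k(p)=f_{k-1}(p)\bigl(1+\varepsilon\xi_k\sigma_k(p)\bigr).$$
Note that $\mu_k$ depends only on $\xi_1,\ldots,\xi_{k-1}$.

\begin{lem}\label{bisect}
i) If $k\le n<N$ and $\xi_k+\cdots+\xi_i\ge0$ for all $i\in\{k,\ldots,n\}$, then $\mu_k\le\mu_{n+1}$.

ii) Suppose that $\varepsilon$ and the integers $N,m\ge2$ vary so that $\varepsilon\to0$, $\varepsilon^2N\to\infty$ and $\limsup(\varepsilon^2N/2+\ln N)/\ln m<1$. Then for every $c<1$
$$\pk{\max_{1\le j<m}\sum_{k=1}^N\xi_k\sigma_k(j/m)\ge c\,\varepsilon N}\to1.$$
\end{lem}

The signs $\xi_k$ will be produced from the common factor by bold play.

\begin{lem}\label{bold}
Let $\zeta_1,\zeta_2,\ldots$ be independent copies of a symmetric random variable $\zeta$ with values in $[-1,1]$ and $\E{\zeta^2}>0$. Put $x_0=0$ and $x_r=x_{r-1}+(1-|x_{r-1}|)\zeta_r$. Then each $x_r$ is symmetric with values in $[-1,1]$, and for all $R\ge1$, $\gamma>0$
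$$\pk{|x_R|<1-\gamma}\le\frac{1}{\gamma\sqrt{R\,\E{\zeta^2}}}.$$
\end{lem}

\underline{Parameters.} Fix $\eta\in(0,1)$ and $0<\beta<\sqrt{1-\eta}/(y\sqrt2)$. For large $d$ set
$$N=\lceil\Lambda^2\rceil,\quad \varepsilon=\sqrt{2(1-\eta)\Lambda/N},\quad \gamma=N^{-2},\quad R=N^8,\quad Q=NR+1,$$
$$m=\left\lfloor\frac{\log_2d}{8Q}\right\rfloor,\quad h=\lceil\beta\sqrt N\rceil,\quad \Delta=\lfloor d/h\rfloor,\quad \Delta_k=(1-2k\gamma)\Delta.$$
Then $2^{mQ}\le d^{1/8}$ and $\ln m\sim\Lambda$. In particular, Lemma \ref{bisect} ii) applies.

We may let the bets depend also on past values of the factor $Z(n)$. Indeed, the residuals $Z(n)-\E{Z(n)\mid\vk X(n)}$, $n\ge1$, are independent of all observations. By Fubini's theorem they can be replaced by a deterministic sequence without decreasing $\pk{T(\vk V)\ge u}$. The resulting rule depends on past observations only.

\underline{Packets and rounds.} A \emph{packet of rank $a$} is a set of components whose current values all equal $2^a$. Its \emph{mass} is the sum of these values, and its \emph{class} is $\lfloor a/Q\rfloor$.

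A \emph{round with stake $s$}, where $s\ge0$ does not exceed the mass, takes $d+1$ periods. In the first one, say period $n$, the $\lfloor s2^{-a}\rfloor$ members with the smallest indices bet together. In the following periods each remaining member bets once, alone. No other component bets. The winners form a packet of rank $a+1$, which replaces the old one.

Let $\zeta=\E{\sign X_1(n)\mid Z(n)}$. Explicitly,
$$\zeta=2\Phi\bigl(\sqrt{\rho/(1-\rho)}\,Z(n)\bigr)-1\ \text{ if }\rho<1,\qquad \zeta=\sign Z(n)\ \text{ if }\rho=1.$$
As $\rho>0$, this variable satisfies the assumptions of Lemma \ref{bold}. Given $Z(n)$ and the past before the round, the outcomes of the bets in the round are independent. The change of the mass therefore has conditional mean $2^a\lfloor s2^{-a}\rfloor\zeta$ and conditional variance at most $d4^a$. If $a\le mQ$, Chebyshev's inequality shows that
\begin{equation}\label{regular}
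|\text{new mass}-\text{old mass}-s\zeta|\le2d^{3/4}
\end{equation}
with conditional probability at least $1-d^{-1/4}$.

\underline{The betting rule.} Divide time into $N$ stages. Each stage consists of $mQ+R$ slots of $d+1$ periods. Let $\zeta_{k,1},\ldots,\zeta_{k,R}$ be the variables $\zeta$ of the last $R$ slots of stage $k$, and put
$$x_{k,0}=0,\qquad x_{k,r}=x_{k,r-1}+(1-|x_{k,r-1}|)\zeta_{k,r},\qquad \xi_k=\sign x_{k,R}.$$
These variables do not depend on the bets. Almost surely $x_{k,R}\ne0$, since $\zeta$ either is a sign or has a continuous law on $(-1,1)$. Thus $\xi_1,\ldots,\xi_N$ are independent symmetric signs. Let $\mu_k,\sigma_k$ be the corresponding bisection.

We keep a stack of disjoint packets. Initially it holds $h$ packets of rank $0$, each with $\Delta$ members. In stage $k$ we remove the top packet and proceed as follows, with $D_k=\Delta_{k-1}-\gamma\Delta$.
\begin{itemize}
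\item[(a)] In the first $mQ$ slots, play rounds with stake $0$ as long as the rank is below $Q\lfloor m\mu_k\rfloor$.
\item[(b)] In the last $R$ slots, play rounds with stakes $D_k(1-|x_{k,r-1}|)$, $r=1,\ldots,R$.
\item[(c)] If $\xi_k=1$, split the packet into two packets whose cardinalities differ by at most one, and put both on the stack. If $\xi_k=-1$, its members never bet again.
\end{itemize}
If a stage starts with an empty stack, or if a stake exceeds the available mass, all betting stops. The rule is predictable. As long as it has not stopped, the height of the stack after stage $k$ is $h_k=h+\xi_1+\cdots+\xi_k$.

\underline{Ranks.} Suppose that the packet removed in stage $n+1$ was created in stage $k\le n$. Its place in the stack, counted from the bottom, is $h_{k-1}$ or $h_{k-1}+1$. It stayed there until the end of stage $n$, so $h_i\ge h_{k-1}$ for $k\le i\le n$. By Lemma \ref{bisect} i) we have $\mu_k\le\mu_{n+1}$.

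It follows by induction that the packet removed in stage $k$ has rank at most $Q\lfloor m\mu_k\rfloor+(k-1)R$, and that during (b) and (c) its rank lies between $Q\lfloor m\mu_k\rfloor$ and $Q\lfloor m\mu_k\rfloor+kR$. Since $kR<Q$, its class equals $\lfloor m\mu_k\rfloor$ throughout (b) and (c). In particular, all ranks stay below $mQ$.

\underline{Masses.} Let $E_1$ be the event that \eqref{regular} holds in every round played and that $|x_{k,R}|\ge1-\gamma$ for all $k\le N$. By Lemma \ref{bold},
$$1-\pk{E_1}\le N(mQ+R)d^{-1/4}+\frac{1}{N\sqrt{\E{\zeta^2}}}\to0.$$
Let $E_2=\{\min_{k\le N}h_k\ge1\}$. The reflection principle and the central limit theorem give $\pk{E_2}\to2\Phi(\beta)-1$.

We claim that, for large $d$, on $E_1\cap E_2$ all $N$ stages are completed and every packet on the stack after stage $k$ has mass at least $\Delta_k$. This holds for $k=0$. Assume that it holds for $k-1$. The errors in \eqref{regular} during one stage add up to at most
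$$2(mQ+R)d^{3/4}\le\gamma\Delta/2.$$
Hence the mass stays above $\Delta_k$ during (a). After $r$ rounds of (b) it is at least
$$\Delta_{k-1}+D_kx_{k,r}-\gamma\Delta/2=D_k(1+x_{k,r})+\gamma\Delta/2,$$
which covers the next stake. If $\xi_k=1$, then $x_{k,R}\ge1-\gamma$. A single component has value at most $d^{1/8}\le\gamma\Delta/2$, so each of the two new packets has mass at least $D_k(1-\gamma/2)\ge\Delta_k$. This proves the claim.

\underline{Level crossings.} Work on $E_1\cap E_2$ and fix $1\le j<m$. Let $C_j$ be the number of stages in which step (a) raises the class of the packet from below $j$ to at least $j$. Initially no packet has class at least $j$. Steps (b) and (c) of stage $k$ change the number of such packets by $\xi_k\ind{\mu_k\ge j/m}$. Their final number is non-negative, and therefore
$$C_j\ge-\sum_{k=1}^N\xi_k\ind{\mu_k\ge j/m}=\frac12\sum_{k=1}^N\xi_k\sigma_k(j/m)-\frac12\sum_{k=1}^N\xi_k.$$
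Each of these $C_j$ packets has rank exactly $jQ$ at some moment, and its mass is then at least $\Delta_N$. These $C_j$ sets of components are disjoint, because a component never returns to a packet of lower class. Consequently,
$$T(\vk V)\ge2^{jQ}\,\#\{i:V_i\ge2^{jQ}\}\ge C_j\Delta_N.$$

We have $\sum_k\xi_k/(\varepsilon N)\to0$ in probability, since $\varepsilon\sqrt N\to\infty$. Moreover,
$$\frac{\varepsilon N\Delta_N}{2d\sqrt\Lambda}\to\frac{\sqrt{1-\eta}}{\beta\sqrt2}>y.$$
Choosing the best $j$ and applying Lemma \ref{bisect} ii) with $c$ close to one, we conclude that
$$\liminf_{d\to\infty}\pk{T(\vk V)\ge yd\sqrt\Lambda}\ge2\Phi(\beta)-1.$$
Letting $\eta\downarrow0$ and $\beta\uparrow1/(y\sqrt2)$ gives \eqref{lower}. \hfill$\Box$

\section{Appendix}\label{APP}

{\bf Proof of Lemma \ref{step}:}
For $0\le i\le d$ put $\vk X^{(i)}=(X_1,\ldots,X_i,x_{i+1},\ldots,x_d)^\top$. Since $U$ is concave in its $i$th argument,
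$$U(\vk X^{(i)})-U(\vk X^{(i-1)})\le(X_i-x_i)\,\partial_iU(\vk X^{(i-1)}).$$
The last factor is a bounded, continuous, non-negative and non-increasing function of $X_1,\ldots,X_{i-1}$, and a constant if $i=1$. By \eqref{PD}, the expectation of the right-hand side is at most
$$\bigl(\E{X_i}-x_i\bigr)\,\E{\partial_iU(\vk X^{(i-1)})}\le0.$$
It remains to sum over $i$. \hfill$\Box$

\medskip
{\bf Proof of Lemma \ref{special}:}
For $z<b$ write
$$t=\delta+ws/b\ge\delta,\qquad v=1-z/b,\qquad D=tv^{-3/2}\varphi(t/\sqrt v).$$
Then
$$H_s=\frac{2w}{b\sqrt v}\,\varphi(t/\sqrt v),\qquad H_z=\frac Db,\qquad H_{ss}=-\frac{2w^2D}{b^2},$$
$$H_{sz}=\frac{wD}{b^2}\left(\frac1t-\frac tv\right)\le\frac{wD}{b^2\delta},\qquad H_{zz}=\frac{D}{b^2}\left(\frac{3}{2v}-\frac{t^2}{2v^2}\right)\le\frac{9D}{8b^2\delta^2}.$$
Because $t\ge\delta$, the first derivatives are bounded, and derivatives of all orders tend to zero as $v\downarrow0$. Thus $H$ is smooth across $z=b$. For $z\ge b$ the inequality \eqref{Hineq} is trivial. For $z<b$ its left-hand side is at most
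$$\frac{D}{b^2}\left(-2w\Bigl(w-\frac1\delta\Bigr)+\frac{9}{8\delta^2}+\frac\ell4\right).$$
This is negative, since
$$2w\Bigl(w-\frac1\delta\Bigr)=2\left(\sqrt{\frac\ell8}+\frac3{2\delta}\right)\left(\sqrt{\frac\ell8}+\frac1{2\delta}\right)\ge\frac\ell4+\frac{3}{2\delta^2}.$$
\hfill$\Box$

\medskip
{\bf Proof of Lemma \ref{bisect}:}
i) We use induction. Suppose that $k\le i\le n$ and that $\mu_k\le\mu_l$ for $k\le l\le i$. For these $l$ we have $\sigma_l=-1$ on $[0,\mu_k]$. Hence
$$\int_0^{\mu_k}f_i(p)\,dp=\frac12\prod_{l=k}^i(1-\varepsilon\xi_l)\le\frac12e^{-\varepsilon(\xi_k+\cdots+\xi_i)}\le\frac12.$$
Since $f_i$ is positive, this gives $\mu_k\le\mu_{i+1}$.

ii) Let $P$ be a random point whose conditional density given $\xi_1,\ldots,\xi_N$ is $f_N$, and set $\chi_k=\xi_k\sigma_k(P)$. The joint density of $(\xi_1,\ldots,\xi_N,P)$ is
$$2^{-N}\prod_{k=1}^N\bigl(1+\varepsilon\xi_k\sigma_k(p)\bigr).$$
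For fixed $p$ the map $(\xi_k)\mapsto(\xi_k\sigma_k(p))$ is a bijection of $\{-1,1\}^N$, because $\sigma_k(p)$ depends only on earlier signs. It follows that the $\chi_k$ are independent signs with mean $\varepsilon$. As $\varepsilon^2N\to\infty$, Chebyshev's inequality gives $\sum_k\chi_k/(\varepsilon N)\to1$ in probability. Further,
$$\ln f_N(P)=\frac N2\ln(1-\varepsilon^2)+\frac12\ln\left(\frac{1+\varepsilon}{1-\varepsilon}\right)\sum_{k=1}^N\chi_k,$$
so that $\ln f_N(P)/(\varepsilon^2N)\to1/2$ in probability.

By assumption there is a constant $c'>1$ such that $K=e^{c'\varepsilon^2N/2}$ satisfies $(N+1)K/m\to0$. We have just shown that $\pk{f_N(P)\le K}\to1$. The points $\mu_1,\ldots,\mu_N$ divide $(0,1)$ into at most $N+1$ open intervals, and on each of them $f_N$ and all $\sigma_k$ are constant. The probability that $P$ lies in an interval of length at most $1/m$ on which $f_N\le K$ is at most $(N+1)K/m$. Hence, with probability tending to one, the interval containing $P$ is longer than $1/m$. It then contains a point $j/m$ with $1\le j<m$, and for this point $\sum_k\xi_k\sigma_k(j/m)=\sum_k\chi_k$. \hfill$\Box$

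\medskip
{\bf Proof of Lemma \ref{bold}:}
By induction $|x_r|\le1$, and changing the signs of all $\zeta_r$ changes the sign of $x_r$. The sequence $(x_r)$ is a martingale, so $\E{1-|x_r|}$ is non-increasing in $r$. By the orthogonality of the increments and Jensen's inequality,
$$1\ge\E{x_R^2}=\E{\zeta^2}\sum_{r=0}^{R-1}\E{(1-|x_r|)^2}\ge R\,\E{\zeta^2}\bigl(\E{1-|x_R|}\bigr)^2.$$
The claim follows from Markov's inequality. \hfill$\Box$

\end{document}
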